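\documentclass{article}

\usepackage[vmargin=1.18in,hmargin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{example}{Example}

\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sel}{\widehat\Gamma}
\newcommand{\loc}{\widehat\Gamma^{\mathrm{loc}}}

\title{Fully Local Simultaneous Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The locally simultaneous inference of Zrnic and Fithian corrects only for the targets that are selected somewhere in a neighborhood of the data. The size of this neighborhood, however, grows with the total number of targets. We show that it can be set by the nearby targets alone. For Gaussian data and an arbitrary selection rule, it suffices to enlarge a Euclidean ball around the data until, for some $k$, the ball of radius $r_k$ yields at most $k$ targets. The radii depend on neither the dimension nor the total number of targets. The same holds in Hamming distance for arbitrary independent observations. In the Gaussian case we find the optimal radii. They are $(2+o(1))\sqrt{2\log k}$ for general monotone confidence regions. For a class that includes all centered intervals, the threshold for large $k$ is $\sqrt{2\log k}+\Phi^{-1}(1-\nu/\alpha)$, where $\nu\le\alpha/2$ is the part of the error budget $\alpha$ spent on localization. Finally, we show that Bonferroni z-intervals need no split of the budget, whereas exact maximal-z intervals do.
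\end{abstract}

\section{Introduction}

An analyst who chooses a target of inference after looking at the data has to pay for the choice. Simultaneous inference pays for every target in an admissible set $\Gamma$. Locally simultaneous inference, introduced by Zrnic and Fithian~\cite{zf}, pays only for the targets that would have been selected on data close to the observed data $y$. It applies to any selection rule and any monotone simultaneous method.

What remains global in that construction is the meaning of ``close.'' The neighborhood of $y$ must contain every plausible dataset under every plausible distribution. For Gaussian estimates of $m$ effects, the standard choice is a box of half-width about $2\sqrt{2\log m}$. Hopeless candidates therefore enlarge the neighborhood, and enough of them will make any fixed lead look inconclusive. The best choice of neighborhood is left open in \cite[Section 7.2]{zf}.

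In this work we remove the dependence on $\Gamma$. Let $\Gamma_r(y)$ be the set of targets selected within distance $r$ of $y$. We fix radii $r_1\le r_2\le\cdots$, stop at the first $k$ for which $\Gamma_{r_k}(y)$ has at most $k$ elements, and correct over that set. We call this \emph{fully local} inference, because the procedure never looks outside the ball at which it stops. Its validity comes from concentration of measure. If the selection is spread over many more than $k$ targets, then more than $k$ of them are selected near a typical data point, and the search does not stop at $k$. If it is not so spread, then all of the likely targets are selected near a typical data point.

Theorem~\ref{thm:main} makes this precise, with explicit radii and the same requirement on the confidence regions as the main theorem of \cite{zf}. For Gaussian data, Theorem~\ref{thm:sharp} halves the radii for centered intervals, and Theorem~\ref{thm:lower} shows that both results are optimal, the second one including its additive constant. Theorem~\ref{thm:nosplit} removes the splitting of the error budget for Bonferroni intervals.

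For a simple illustration, let $y\sim\cN(\mu,I_m)$, and suppose we want an interval for the mean of the largest coordinate. Take $\alpha=0.1$ and $\nu=0.01$, and suppose all other coordinates trail the winner by the same gap. Table~\ref{tab:gap} shows how large the gap has to be before the lower endpoint is as good as that of the uncorrected $91\%$ interval. For the earlier methods the gap diverges with $m$. For ours it is a constant.

\begin{table}[h]
\centering
\begin{tabular}{lcccc}
\hline
 & $m=10^2$ & $m=10^4$ & $m=10^6$ & $m\to\infty$\\
\hline
Locally simultaneous \cite[Theorem 3]{zf} & 15.6 & 19.6 & 22.9 & $\sim4\sqrt{2\log m}$\\
Zoom correction, union-bound form \cite{zoom} & 13.4 & 16.4 & 18.9 & $\sim3\sqrt{2\log m}$\\
Fully local (Corollary~\ref{cor:param}) & 8.6 & 8.6 & 8.6 & 8.6\\
\hline
\end{tabular}
\caption{Observed gap needed for an essentially uncorrected lower bound on the winner. The entries are evaluated from the formulas in Section~\ref{sec:param}.}
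\label{tab:gap}
\end{table}

\subsection{Related work}

\paragraph{Simultaneous approaches.}
Our starting point is Theorem 1 of \cite{zf}, which localizes simultaneous methods such as that of Berk et al.~\cite{berk}. (Numbering refers to the arXiv version.) We keep its strategy of placing a fixed set of targets between the selected set and the corrected set. What is new is how that set is found. Two later methods improve on \cite{zf} for selection by rank. The zoom correction \cite{zoom} inverts a test tailored to the winner and needs no error split. The two-step method of Petrou-Zeniou and Shaikh~\cite{pzs} begins with simultaneous bounds on all pairwise differences. Both involve a margin that grows like $\sqrt{\log m}$ for independent estimates, and neither is formulated for general selection rules.

\paragraph{Conditional approaches.}
Conditional intervals \cite{lee} for a single Gaussian target are nearly uncorrected once the data lie far enough from the selection boundary, however many candidates there are. For $k=1$, therefore, a margin free of $m$ is already known in that setting. Near the boundary these intervals can be very long \cite{kl}, and the hybrid method \cite{akm} caps them by a correction over all of $\Gamma$. Our intervals are capped by a correction over the few nearby targets. They also cover sets of targets and apply to nonparametric models. See \cite{bakshi} for recent work on conditional guarantees for winners.

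\paragraph{Other related work.}
Certifying a selection by its distance to instability goes back to differential privacy \cite{dl,ts}. Stability-based selective inference \cite{zj} randomizes the selection, which we do not. In learning theory, algorithmic luckiness \cite{hw} and hypothesis set stability \cite{foster} bound generalization through the outputs of an algorithm on modified samples, and our Lemma~\ref{lem:swap} is a ghost-sample argument in this tradition. Isoperimetry has been used to show that fine partitions have nearby boundaries \cite{fawzi} and that some small ball meets many cells \cite{rounding}. Lemma~\ref{lem:many} is a statement of the latter kind for typical balls. Lemma~\ref{lem:santalo} is a variant of Fathi's concentration inequality for centered sets \cite{fathi}.

\section{Fully local inference: general theory}

We first set up notation and prove the general result. We then specialize to Gaussian data, where sharp statements are possible.

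\subsection{Preliminaries}

We observe $y\sim P\in\cP$ in a metric space $(\mathcal Y,d)$. The estimands $\theta_\gamma=\theta_\gamma(P)$ are indexed by a set $\Gamma$, which is finite except in Section~\ref{sec:continuum}. A selection rule assigns to each $y$ a subset $\sel=\sel(y)\subseteq\Gamma$. All sets and maps below are assumed measurable. We write $\bar\Phi=1-\Phi$ for the standard normal tail and $z_\eps=\bar\Phi^{-1}(\eps)$.

Fix $0<\nu<\alpha<1$ and put $\beta=\alpha-\nu$. A \emph{simultaneous method} is a family of confidence regions $C_{\gamma\cdot\Gamma'}$ such that
\[
P\{\theta_\gamma\in C_{\gamma\cdot\Gamma'},\ \forall\gamma\in\Gamma'\}\ge1-\beta
\quad\text{for every fixed }\Gamma'\subseteq\Gamma\text{ and every }P\in\cP.
\]
We say that \emph{correcting over} a data-dependent set $\Gamma^+\supseteq\sel$ is \emph{valid} if
\[
P\{\theta_\gamma\in C_{\gamma\cdot\Gamma^+},\ \forall\gamma\in\sel\}\ge1-\alpha\quad\text{for every }P\in\cP.
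\]
The following is Assumption 1 of \cite{zf}.

\begin{assumption}\label{ass:mono}
The method is \emph{monotone}: $C_{\gamma\cdot\Gamma_1}\subseteq C_{\gamma\cdot\Gamma_2}$ whenever $\gamma\in\Gamma_1\subseteq\Gamma_2$.
\end{assumption}

In place of an acceptance region we use a concentration property of the model. Let $S^r$ be the set of points within distance $r$ of some point of $S$. A nonincreasing function $\rho$ on $(0,1/2]$ is a \emph{concentration radius} if, for every $P\in\cP$ and every event $S$,
\[
P(S)\ge\eps\quad\Longrightarrow\quad P(S^{\rho(\eps)})\ge1-\eps .
\]

\begin{example}[Gaussian data]\label{ex:gauss}
Let $y\sim\cN(\mu,I_n)$ with the Euclidean distance. The Gaussian isoperimetric inequality \cite{borell,st} states that $P(S^r)\ge\Phi(\Phi^{-1}(P(S))+r)$. Hence $\rho(\eps)=2z_\eps$ is a concentration radius in every dimension. A known invertible covariance is handled by the Mahalanobis distance.
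\end{example}

\begin{example}[Independent observations]\label{ex:indep}
Let $y$ consist of $n$ independent observations with arbitrary distributions, and let $d$ count the observations at which two datasets differ. The bounded differences inequality \cite{mcd}, applied to $f=d(\cdot,S)$, bounds each of $P\{f\ge\E f+s\}$ and $P\{f\le\E f-s\}$ by $e^{-2s^2/n}$. If $P(S)\ge\eps$, the lower tail gives $\E f\le\sqrt{n\log(1/\eps)/2}$. The upper tail then shows that $\rho(\eps)=\sqrt{2n\log(1/\eps)}$ is a concentration radius.
\end{example}

\subsection{General construction}

Given radii $0\le r_1\le r_2\le\cdots$, define
\[
\Gamma_r(y)=\bigcup_{y':\,d(y,y')\le r}\sel(y'),\qquad
\hat k=\min\{k\ge1:|\Gamma_{r_k}(y)|\le k\},\qquad
\loc=\Gamma_{r_{\hat k}}(y).
\]
The key lemma says that the search is unlikely to stop at $k$ when the selection is spread thinly over many targets.

\begin{lemma}\label{lem:many}
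Let $(S_\gamma)_{\gamma\in\Gamma}$ be disjoint events with $S_\gamma\subseteq\{y:\gamma\in\sel(y)\}$. Suppose that $P(S_\gamma)\le\eps$ for all $\gamma$, and that $p=\sum_\gamma P(S_\gamma)\ge4k\eps$ for some $k\geq1$. Then
\[
P\{|\Gamma_{\rho(\eps)}(y)|\le k\}\le2\eps .
\]
\end{lemma}

\begin{proof}
Divide a circle of circumference $p$ into arcs $I_\gamma$ of lengths $P(S_\gamma)$. For a point $u$ of the circle, let $W_u$ be the arc of length $\eps$ starting at $u$, and let $\Lambda_u=\{\gamma:I_\gamma\cap W_u\neq\emptyset\}$. The event $\bigcup_{\gamma\in\Lambda_u}S_\gamma$ has probability at least $\eps$. So, for each $u$,
\[
P\{\Lambda_u\cap\Gamma_{\rho(\eps)}(y)=\emptyset\}\le\eps .
\]
A given target belongs to $\Lambda_u$ for at most a fraction $2\eps/p\le1/(2k)$ of the points $u$. If $|\Gamma_{\rho(\eps)}(y)|\le k$, the intersection above is therefore empty for at least half of the points $u$. The expected fraction of such points is at most $\eps$, and Markov's inequality finishes the proof.
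\end{proof}

To state the main result, let
\begin{equation}\label{eq:eps}
\eps_k=\frac{\nu}{2^{j+2}(j+1)(j+2)},\qquad\text{where } j=\lceil\log_2k\rceil .
\end{equation}
Thus $\eps_1=\nu/8$, and $\eps_k$ is of order $\nu/(k\log^2k)$ for large $k$.

\begin{theorem}\label{thm:main}
Suppose that $r_k\ge\rho(\eps_k)$ for all $k$. For every selection rule and every $P\in\cP$ there is a fixed set $H\subseteq\Gamma$ such that
\begin{equation}\label{eq:sandwich}
P\{\sel\subseteq H\subseteq\loc\}\ge1-\nu .
\end{equation}
Consequently, under Assumption~\ref{ass:mono}, correcting over $\loc$ or any larger set is valid.
\end{theorem}

\begin{proof}
Let $K$ range over the powers of two, $K=1,2,4,\dots$. By \eqref{eq:eps}, we have $4K\eps_K\le\nu/2$ and $\sum_K2K\eps_K=\nu/2$. Define
\[
H_K=\{\gamma:P\{\gamma\in\sel\}\ge\eps_K\},\qquad N_K=\Gamma_{\rho(\eps_K)}(y).
\]
Let $K_*$ be the smallest $K$ with $P\{\sel\not\subseteq H_K\}\le\nu/2$. It exists because $\Gamma$ is finite. Set $H=H_{K_*}$.

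Call $K$ \emph{bad} if $|N_K|\le K$ and $H\not\subseteq N_K$. If $K/2<\hat k\le K$, then $\eps_{\hat k}=\eps_K$, so $N_K\subseteq\loc$ and $|\loc|\le K$. Hence $H\subseteq\loc$ unless some $K$ is bad. To prove \eqref{eq:sandwich}, it remains to show that each $K$ is bad with probability at most $2K\eps_K$.

First suppose that $K<K_*$. Assign each $y$ with $\sel(y)\not\subseteq H_K$ to one target in $\sel(y)\setminus H_K$. This produces disjoint events $S_\gamma$, each of probability less than $\eps_K$, with total probability more than $\nu/2\ge4K\eps_K$. Lemma~\ref{lem:many} gives $P\{|N_K|\le K\}\le2\eps_K$.

Now suppose that $K\ge K_*$. Each $\gamma\in H$ is selected with probability at least $\eps_K$, so $P\{\gamma\notin N_K\}\le\eps_K$. Fix a subset $H'\subseteq H$ with $\min\{|H|,K+1\}$ elements. If $H'\subseteq N_K$ and $|N_K|\le K$, then $H'=H$ and $K$ is not bad. So $K$ is bad with probability at most $P\{H'\not\subseteq N_K\}\le(K+1)\eps_K\le 2K\eps_K$.

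The last step is as in \cite{zf}. With probability at least $1-\nu-\beta$, the inclusions in \eqref{eq:sandwich} hold and $\theta_\gamma\in C_{\gamma\cdot H}$ for all $\gamma\in H$. On this event, monotonicity gives coverage of every selected target.
\end{proof}

For Gaussian data the theorem allows $r_k=2z_{\eps_k}=(2+o(1))\sqrt{2\log k}$. Compare this with the box of half-width about $2z_{\nu/(2m)}$ that \cite{zf} uses for $m$ independent estimates. The total count $m$ is replaced by the local count $k$, up to logarithmic factors, and the box by a ball.

The sets $\Gamma_r(y)$ need not be computed exactly. Suppose that $G_k\supseteq\Gamma_{r_k}(y)$ for all $k$, and let
\begin{equation}\label{eq:outer}
\bar k=\min\{k\geq 1:|G_k|\le k\}.
\end{equation}
Then $\hat k\le\bar k$, so $\loc\subseteq G_{\bar k}$, and correcting over $G_{\bar k}$ is valid.

\subsection{The optimal radius}

Most simultaneous methods depend on $\Gamma'$ only through a critical value. For these methods the radius can be halved.

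\begin{assumption}\label{ass:ordered}
The method is \emph{ordered}: for each $P$ there are statistics $T_\gamma(y)$ and nonrandom numbers $q_{\Gamma'}$ such that $\theta_\gamma\in C_{\gamma\cdot\Gamma'}$ if and only if $T_\gamma(y)\le q_{\Gamma'}$.
\end{assumption}

This covers the centered intervals $[\hat\theta_\gamma\pm q_{\Gamma'}\hat\sigma_\gamma]$ of \cite[Assumption 2]{zf} and their one-sided versions. It also covers Bonferroni corrections based on p-values, with $T_\gamma=1/p_\gamma$ and $q_{\Gamma'}=|\Gamma'|/\beta$.

For an ordered method, the corrected set does not have to contain a fixed set. It only has to contain, most of the time, the target that would cause an error in an independent replication. Given a rule $\Gamma^+(y)\supseteq\sel(y)$, let $F$ be the event that correcting over $\Gamma^+(y)$ fails to cover some selected target. For $y\in F$, let $\gamma^*(y)$ maximize $T_\gamma(y)$ over $\sel(y)$. Define
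\[
M(y)=P\{y':y'\in F,\ \gamma^*(y')\notin\Gamma^+(y)\}.
\]

\begin{lemma}\label{lem:swap}
Under Assumption~\ref{ass:ordered}, $P(F)\le\beta+u+P\{M(y)>u\}$ for every $u\ge0$. This holds also for infinite $\Gamma$, provided that $\sel(y)$ is finite.
\end{lemma}

\begin{proof}
Write $T^*(y)=T_{\gamma^*(y)}(y)$ and $\hat q(y)=q_{\Gamma^+(y)}$, and let $G=F\cap\{M\le u\}$. We show that $P(G)\le\beta+u$, and may assume that $G$ is nonempty. Fix $y_0\in G$. If $y\in F$ and $T^*(y)>\hat q(y_0)$, then either $\gamma^*(y)\notin\Gamma^+(y_0)$, or the method fails at $y$ on the fixed set $\Gamma^+(y_0)$. Hence
\[
P\{y\in F:T^*(y)>\hat q(y_0)\}\le u+\beta .
\]
Letting $\hat q(y_0)$ decrease to $q_0=\inf_G\hat q$, we get $P\{y\in F:T^*(y)>q_0\}\le u+\beta$. Every $y\in G$ satisfies $T^*(y)>\hat q(y)\ge q_0$, so $P(G)\le u+\beta$.
\end{proof}

The second ingredient says that, far from a small set, the distance to the set is bounded in terms of a linear function.

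\begin{lemma}\label{lem:santalo}
Let $P=\cN(0,I_n)$. Let $Q$ be a probability measure with mean $\xi$, with $Q(S)=1$, and with $dQ/dP\le1/\tau$. Then
\[
\E_P\exp\left(\tfrac12d(y,S)^2+\langle\xi,y\rangle\right)\le1/\tau .
\]
In particular, $\|\xi\|^2\le2\log(1/\tau)$.
\end{lemma}

\begin{proof}
We use the functional Santal\'o inequality of Artstein-Avidan, Klartag and Milman \cite{aakm}, in the form proved by Lehec~\cite[Theorem 2]{lehec}. It states that if $f,g\ge0$ are Borel functions on $\R^n$ with $f(x)g(y)\le e^{-\langle x,y\rangle}$ for all $x,y$, and $f$ has barycenter $0$, then $\int f\int g\le(2\pi)^n$.

Choose a version of $h=\tau\,dQ/dP$ that takes values in $[0,1]$ and vanishes outside $S$. Put
\[
f(x)=h(x+\xi)e^{-\|x+\xi\|^2/2},\qquad g(y)=\exp\left(\tfrac12d(y,S)^2-\tfrac12\|y\|^2+\langle\xi,y\rangle\right).
\]
Then $f$ has barycenter $0$ and integral $\tau(2\pi)^{n/2}$. If $f(x)>0$, then $d(y,S)\le\|x+\xi-y\|$, and expanding the square gives $f(x)g(y)\le e^{-\langle x,y\rangle}$. This proves the first claim. The second follows by dropping the term $d(y,S)^2$.
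\end{proof}

We can now identify the optimal radius. Let
\[
t^*=\Phi^{-1}(1-\nu/\alpha).
\]

\begin{theorem}\label{thm:sharp}
Suppose that $\nu\le\alpha/2$ and $t>t^*$. There is a constant $R=R(\alpha,\nu,t)$ with the following property. If $y\sim\cN(\mu,I_n)$ and
\[
r_k\ge\max\left\{R,\ \sqrt{2\log k}+t\right\}\quad\text{for all }k,
\]
then correcting over $\loc$ is valid for every $n$, every $\Gamma$, every selection rule and every ordered method.
\end{theorem}

The proof is in Appendix~\ref{app:sharp}. The idea is that a region of probability about $1/k$ is farther than $\sqrt{2\log k}+t$ from the data with probability at most about $\bar\Phi(t)$. Lemma~\ref{lem:santalo} lets us show that the \emph{fraction} of such regions that are this far away rarely exceeds $\bar\Phi(t)$ by much. Lemma~\ref{lem:swap} then gives, approximately, $P(F)\le\beta+\bar\Phi(t)P(F)$, and $t^*$ is the value at which this yields $P(F)\le\alpha$.

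Neither theorem can be improved, even for selection of the largest coordinate.

\begin{theorem}\label{thm:lower}
Let $y\sim\cN(\mu,I_m)$, $\Gamma=[m]$ and $\sel=\{\argmax_\gamma y_\gamma\}$.
\begin{itemize}
\item[(a)] If $\liminf_k r_k/\sqrt{2\log k}<2$, then correcting over $\loc$ is invalid for some $m$, some estimands and some monotone method.
\item[(b)] If $\liminf_k(r_k-\sqrt{2\log k})<t^*$, then it is invalid for some $m$, some estimands and some method that is both monotone and ordered.
\item[(c)] If $\liminf_k(r_k-\sqrt{2\log k})<\Phi^{-1}\big(\frac{\log(1-\beta)}{\log(1-\alpha)}\big)$, then it is invalid for some $m$ with the usual maximal-z lower confidence bounds on $\mu_\gamma$.
\end{itemize}
\end{theorem}

The methods in (a) and (b) are designed to be unfavorable. Part (c) shows that a standard method is nearly as demanding: for $\alpha=0.1$ and $\nu=0.01$, its threshold is $1.25$, while $t^*=1.28$.

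\subsection{Removing the error split}

So far the final intervals have had error level $\alpha-\nu$. For Bonferroni z-intervals, the full level $\alpha$ can be used.

\begin{theorem}\label{thm:nosplit}
For every $\alpha\in(0,1)$ there is a constant $C_\alpha$ with the following property. Let $y\sim\cN(\mu,I_n)$, let $\theta_\gamma=v_\gamma^\top\mu$ for unit vectors $v_\gamma$, and take $r_k=\sqrt{2\log k}+C_\alpha$. Then, for every selection rule,
\[
P\left\{\theta_\gamma\in\left[v_\gamma^\top y\pm z_{\alpha/(2|\loc|)}\right],\ \forall\gamma\in\sel\right\}\ge1-\alpha .
\]
\end{theorem}

These intervals are never wider than the Bonferroni intervals over $\Gamma$. They are exactly the uncorrected intervals whenever a single target is selected throughout the ball of radius $C_\alpha$.

Theorem 2 of \cite{zf} gives intervals that are never wider than the exact maximal-z intervals at level $\alpha$. One might hope to keep this property too, but no fully local procedure can.

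\begin{proposition}\label{prop:impossible}
Let $y\sim\cN(\mu,I_m)$ and $\hat\gamma=\argmax_\gamma|y_\gamma|$, and let $q_m$ be the $1-\alpha$ quantile of $\|y-\mu\|_\infty$. Fix $r,w>0$. Suppose that $\hat q(y)\le q_m$ for all $y$, and that $\hat q(y)\le w$ whenever $|\Gamma_r(y)|=1$. If $m$ is large enough, then $[y_{\hat\gamma}\pm\hat q(y)]$ covers $\mu_{\hat\gamma}$ with probability less than $1-\alpha$ at $\mu=0$.
\end{proposition}

\begin{proof}
The interval fails on $\{\|y\|_\infty>q_m\}$, which has probability $\alpha$. Consider also the set where $\max\{w,\sqrt2r\}+1<y_1<q_m$ and $|y_\gamma|<1$ for all $\gamma>1$. On this set $\Gamma_r(y)=\{1\}$, so the interval fails. The set is disjoint from the first one, and it has positive probability for large $m$ because $q_m\to\infty$.
\end{proof}

In particular, Theorem~\ref{thm:nosplit} becomes false if the Bonferroni quantile is replaced by the exact maximal-z quantile over $\loc$.

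\section{Inference on winners and on large effects}

We apply Theorem~\ref{thm:main} to two selection rules studied in \cite{zf}. Given estimates $y_1,\dots,y_m$, the \emph{winner} problem selects $\hat\gamma=\argmax_\gamma y_\gamma$, and the \emph{file-drawer} problem selects $\{\gamma:y_\gamma\ge T\}$. The estimands are the means $\theta_\gamma=\E y_\gamma$. In both cases $\bar k$ is defined by \eqref{eq:outer}.

\subsection{Parametric case}\label{sec:param}

Let $y\sim\cN(\theta,\Sigma)$, where $\Sigma$ is known and invertible with unit diagonal. Let $\sigma_{\gamma\gamma'}$ be the standard deviation of $y_\gamma-y_{\gamma'}$, and let $q^\beta(G)$ be the $1-\beta$ quantile of $\max_{\gamma\in G}|y_\gamma-\theta_\gamma|$.

\begin{corollary}\label{cor:param}
Put $r_k=2z_{\eps_k}$. Let $G_k=\{\gamma:y_\gamma\ge y_{\hat\gamma}-\sigma_{\gamma\hat\gamma}r_k\}$ in the winner problem, and $G_k=\{\gamma:y_\gamma\ge T-r_k\}$ in the file-drawer problem. Then
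\[
P\left\{\theta_\gamma\in\left[y_\gamma\pm q^\beta(G_{\bar k})\right],\ \forall\gamma\in\sel\right\}\ge1-\alpha .
\]
\end{corollary}

\begin{proof}
By the Cauchy--Schwarz inequality, a move of Mahalanobis length $r$ changes $y_\gamma$ by at most $r$ and changes $y_\gamma-y_{\gamma'}$ by at most $\sigma_{\gamma\gamma'}r$. Hence $G_k\supseteq\Gamma_{r_k}(y)$, and Theorem~\ref{thm:main} applies.
\end{proof}

For $\Sigma=I_m$, the search stops at $k=1$ once the winner leads by more than $2\sqrt2\,z_{\nu/8}$. This is the last row of Table~\ref{tab:gap}. The first row is the margin $4q^\nu([m])$ of \cite{zf}. For the second row, the lower radius $r$ of the zoom correction at a common gap $g$ solves
\[
2\bar\Phi(r)+2(m-1)\bar\Phi\big(\max\{r,(g-r)/3\}\big)=\alpha ,
\]
and setting $r=z_{\beta/2}$ gives $g=z_{\beta/2}+3z_{\nu/(2(m-1))}$.

The gain is also visible in terms of the true means. Let $\theta=(\Delta,0,\dots,0)$ and $m\to\infty$. If $\Delta-\sqrt{2\log m}\to\infty$, then $\bar k=1$ with probability tending to one. If $\Delta-\sqrt{2\log m}\to-\infty$, then a null coordinate wins, with error $\sqrt{2\log m}+o_P(1)$, and no valid interval centered at $y_{\hat\gamma}$ can have bounded width. Our interval thus becomes short at the earliest possible point. The interval of \cite{zf} does so only around $\Delta=5\sqrt{2\log m}$.

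\subsection{Nonparametric case}

Now let $y_\gamma$ be the $\gamma$th coordinate of the average of $n$ independent observations in $[0,1]^m$. Let $C_\gamma^\delta$ be confidence regions for $\theta_\gamma$ with error at most $\delta$, which grow as $\delta$ decreases.

\begin{corollary}\label{cor:nonparam}
Put $w_k=\sqrt{\log(1/\eps_k)/(2n)}$. Let $G_k=\{\gamma:y_\gamma\ge y_{\hat\gamma}-4w_k\}$ in the winner problem, and $G_k=\{\gamma:y_\gamma\ge T-2w_k\}$ in the file-drawer problem. Then
\[
P\left\{\theta_\gamma\in C_\gamma^{\beta/|G_{\bar k}|},\ \forall\gamma\in\sel\right\}\ge1-\alpha .
\]
\end{corollary}

\begin{proof}
The radius of Example~\ref{ex:indep} is $r_k=2nw_k$. Changing at most $r_k$ observations moves each $y_\gamma$ by at most $2w_k$. Hence $G_k\supseteq\Gamma_{r_k}(y)$, and Theorem~\ref{thm:main} applies.
\end{proof}

These are the margins of \cite[Theorem 4]{zf} under Hoeffding's inequality, with $\nu/(2m)$ replaced by $\eps_k$. Empirical risk minimization over a finite class, with losses in $[0,1]$, is an instance of the winner problem. The resulting risk bound involves no global complexity term, whereas \cite[Theorem 6]{zf} uses one to define the set of near-minimizers.

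\section{Inference after model selection}

Let $y\sim\cN(\mu,I_n)$, and let $X\in\R^{n\times d}$ be a fixed design with unit-norm columns. We treat each model $\mathcal M\subseteq[d]$ as one target, whose estimand is the vector $X_{\mathcal M}^+\mu$. The rectangles of Berk et al.~\cite{berk}, computed over a set of models, form a monotone method. For any model selection rule $\hat{\mathcal M}$, Theorem~\ref{thm:main} therefore applies with $r_k=2z_{\eps_k}$ and
\[
G_k=\{\hat{\mathcal M}(y'):\|X^\top y'-X^\top y\|_\infty\le r_k\},
\]
since this box contains the Euclidean ball of radius $r_k$.

For the LASSO, $G_k$ can be enumerated by Algorithm 1 of \cite{zf}, with $r_k$ as the half-width of the box. For an orthonormal design, the half-width used in \cite{zf} is about $2\sqrt{2\log d}$. Here the search starts from $r_1=2z_{\nu/8}$ for every $d$, and the box grows only if more models are found.

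\section{Discussion}

We have shown that the neighborhood in locally simultaneous inference can be sized by the targets it contains, and we have found how small it can be for Gaussian data. As in \cite{zf}, the selection rule must be specified in advance.

\subsection{Tradeoffs with the original construction}

The set $\loc$ is not contained in the set of \cite{zf} in every instance. The latter can be smaller when $\Gamma$ is small or the estimates are strongly correlated. Both sets satisfy an inclusion of the form \eqref{eq:sandwich}, however, so one may correct over their intersection at the cost of adding the two budgets $\nu$.

\subsection{A continuum of targets}\label{sec:continuum}

If infinitely many targets are selected near every data point, counting is of no use. Lemma~\ref{lem:swap} still improves the radius of \cite{zf}. Let $y\sim\cN(\mu,I_n)$, let $\Gamma$ be a set of unit vectors, and let $\theta_\gamma=\gamma^\top\mu$. Write $\|x\|_{\Gamma'}=\sup_{\gamma\in\Gamma'}|\gamma^\top x|$, and let $q^\delta(\Gamma')$ be the $1-\delta$ quantile of $\|y-\mu\|_{\Gamma'}$. We use the intervals $[\gamma^\top y\pm q^\beta(\Gamma')]$. Theorem 2 of \cite{zf} corrects over the targets selected within $\|\cdot\|_\Gamma$-distance $2q^\nu(\Gamma)$ of $y$.

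\begin{proposition}\label{prop:continuum}
Suppose that at most one target is selected. Correcting over the targets selected within $\|\cdot\|_\Gamma$-distance $\sqrt2\,q^{\nu^2/4}(\Gamma)$ of $y$ is valid. The factor $\sqrt2$ cannot be replaced by any smaller constant.
\end{proposition}

By Gaussian concentration, the ratio of the new radius to the old one tends to $1/\sqrt2$ as $q^\nu(\Gamma)\to\infty$. The counterexample in the proof also shows that a dimension-free radius is impossible in this setting.

\subsection{Open questions}

We have not optimized the constants $R$ and $C_\alpha$, so for small $k$ the explicit radii of Theorem~\ref{thm:main} are the ones to use. For $\nu>\alpha/2$, our results place the optimal additive constant only in the interval $[t^*,0]$. Finally, our lower bounds concern the radius needed to handle all selection rules. They do not rule out shorter intervals tailored to a particular rule.

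\appendix

\section{Deferred proofs}

\subsection{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

By translation we may take $\mu=0$. Since $t>t^*\ge0$ and $\Phi(t^*)=\beta/\alpha$, we can fix $\eta$ with
\begin{equation}\label{eq:eta}
0<\eta<\min\{t/4,\alpha\},\qquad\beta+7\eta\le\alpha\,\Phi(t-3\eta).
\end{equation}
Below, ``for large $R$'' means for $R$ above a threshold that depends only on $\eta$ and $t$.

Use the notation of Lemma~\ref{lem:swap} with $\Gamma^+=\loc$, and suppose for contradiction that $p=P(F)>\alpha$. Let
\[
S_\gamma=\{y\in F:\gamma^*(y)=\gamma\},\qquad\pi_\gamma=P(S_\gamma).
\]
We ignore targets with $\pi_\gamma=0$. Then $\sum_\gamma\pi_\gamma=p$ and $M(y)=\sum_{\gamma\notin\loc}\pi_\gamma$. Note that $\gamma\notin\Gamma_r(y)$ implies $d(y,S_\gamma)\ge r$.

Let $\pi_*$ be the smallest of the numbers $\pi_\gamma$ for which $L=\{\gamma:\pi_\gamma\le\pi_*\}$ has total mass $x=\sum_{\gamma\in L}\pi_\gamma\ge\eta$. Put $H=\{\gamma:\pi_\gamma\ge\pi_*\}$ and $a=\sqrt{2\log(1/\pi_*)}$. By the minimality of $\pi_*$,
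\begin{equation}\label{eq:light}
\sum_{\gamma\notin H}\pi_\gamma<\eta .
\end{equation}

\paragraph{Step 1: the search does not stop early.} We show that
\begin{equation}\label{eq:step1}
P\{r_{\hat k}<a+t-\eta\}\le2\eta .
\end{equation}
Let $\mathcal S$ be the set of numbers among $a-\eta,a-2\eta,\dots$ that are at least $R-t$. Suppose that $r_{\hat k}<a+t-\eta$. Since $r_{\hat k}\ge R$, there is $s\in\mathcal S$ with $s-\eta<r_{\hat k}-t\le s$. Then $\sqrt{2\log\hat k}\le s$ and $r_{\hat k}\ge s+3\eta$. So the event
\[
E_s=\{|\Gamma_{s+3\eta}(y)|\le e^{s^2/2}\}
\]
occurs, and it suffices to bound the probability of $\bigcup_{s\in\mathcal S}E_s$.

Let $\xi_L$ be the mean of $P$ conditioned on $\bigcup_{\gamma\in L}S_\gamma$. Put $c=2\log(1/\eta)$ and $G=\{\langle\xi_L,y\rangle\ge-c\}$. Lemma~\ref{lem:santalo} gives $\|\xi_L\|^2\le c$, so $P(G^c)\le e^{-c/2}=\eta$.

Fix $s\in\mathcal S$ and put $\tau=e^{-s^2/2-\eta s}$. Then $\pi_*\le\tau$ because $a\ge s+\eta$, and $\tau\le\eta\le x$ for large $R$. As in Lemma~\ref{lem:many}, divide a circle of circumference $x$ into arcs $I_\gamma$ of lengths $\pi_\gamma$, for $\gamma\in L$. Let $W_u$ be the arc of length $\tau$ starting at $u$, and let $\Lambda_u$ be the set of targets whose arcs meet $W_u$. Define
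\[
Q_u=\sum_{\gamma\in L}\frac{|I_\gamma\cap W_u|}{\tau}\,P(\cdot\mid S_\gamma),\qquad
d_u(y)=d\Big(y,\bigcup_{\gamma\in\Lambda_u}S_\gamma\Big).
\]
Each $Q_u$ is a probability measure on $\bigcup_{\gamma\in\Lambda_u}S_\gamma$ with density at most $1/\tau$. Since $\int|I_\gamma\cap W_u|\,du=\pi_\gamma\tau$, the average of $Q_u$ over $u$ is $P$ conditioned on $\bigcup_{\gamma\in L}S_\gamma$. The means of the $Q_u$ therefore average to $\xi_L$. Applying Lemma~\ref{lem:santalo} to each $Q_u$, and then Jensen's inequality in $u$, we obtain
\begin{equation}\label{eq:avg}
\E\exp\left(\frac1{2x}\int d_u(y)^2\,du+\langle\xi_L,y\rangle\right)\le\frac1\tau .
\end{equation}
A given target belongs to $\Lambda_u$ for at most a fraction $(\pi_*+\tau)/x\le2\tau/\eta$ of the points $u$. On $E_s$, the set $\Lambda_u$ therefore meets $\Gamma_{s+3\eta}(y)$ for at most a fraction $\kappa=2e^{-\eta s}/\eta$ of the points $u$. For all other $u$ we have $d_u(y)\ge s+3\eta$. Markov's inequality applied to \eqref{eq:avg} gives
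\begin{align*}
P(E_s\cap G)&\le\exp\left(\frac{s^2}2+\eta s+c-\frac{(1-\kappa)(s+3\eta)^2}2\right)\\
&\le\exp\left(c-2\eta s+\frac{\kappa(s+3\eta)^2}2\right)\le e^{-\eta s},
\end{align*}
where the last step holds for large $R$. The sum of these bounds over $s\in\mathcal S$ is at most $e^{-\eta(R-t)}/(1-e^{-\eta^2})$, which is at most $\eta$ for large $R$. This proves \eqref{eq:step1}.

\paragraph{Step 2: most of $H$ is nearby.} Let $A=\max\{a,R-t\}$. We show that, with probability at least $1-2\eta$,
\begin{equation}\label{eq:step2}
\sum_{\gamma\in H}\pi_\gamma\mathbf 1\{d(y,S_\gamma)\ge A+t-\eta\}\le p\,\bar\Phi(t-3\eta)+2\eta .
\end{equation}
For $\gamma\in H$, let $\xi_\gamma$ be the mean of $P(\cdot\mid S_\gamma)$. Since $\pi_\gamma\ge e^{-A^2/2}$, Lemma~\ref{lem:santalo} shows that $\|\xi_\gamma\|\le A$. With Markov's inequality, it also shows that the event
\[
B_\gamma=\left\{\tfrac12d(y,S_\gamma)^2+\langle\xi_\gamma,y\rangle>\tfrac12A^2+\eta A\right\}
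\]
has probability at most $e^{-\eta A}$. Outside $B_\gamma$, the inequality $d(y,S_\gamma)\ge A+t-\eta$ implies that $-\langle\xi_\gamma,y\rangle/A\ge t-2\eta$.

Let $\psi$ equal $0$ on $(-\infty,t-3\eta]$, equal $1$ on $[t-2\eta,\infty)$, and be linear in between. The left side of \eqref{eq:step2} is at most $f(y)+g(y)$, where
\[
f(y)=\sum_{\gamma\in H}\pi_\gamma\mathbf 1_{B_\gamma}(y),\qquad
g(y)=\sum_{\gamma\in H}\pi_\gamma\,\psi\big(-\langle\xi_\gamma,y\rangle/A\big).
\]
We have $P\{f>\eta\}\le e^{-\eta A}/\eta\le\eta$ for large $R$. Each $\langle\xi_\gamma,y\rangle/A$ is centered normal with variance at most one, and $t-3\eta>0$. Hence $\E g\le p\,\bar\Phi(t-3\eta)$.

Because the events $S_\gamma$ are disjoint, every unit vector $v$ satisfies
\[
\sum_{\gamma\in H}\pi_\gamma|\langle\xi_\gamma,v\rangle|\le\sum_{\gamma\in H}\int_{S_\gamma}|\langle y,v\rangle|\,dP\le1 .
\]
So $g$ is Lipschitz with constant $1/(\eta A)$, and the Gaussian Poincar\'e inequality gives $\operatorname{Var}g\le1/(\eta A)^2$. By Chebyshev's inequality, $P\{g>\E g+\eta\}\le1/(\eta^4A^2)\le\eta$ for large $R$. This proves \eqref{eq:step2}.

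\paragraph{Step 3: conclusion.} We always have $r_{\hat k}\ge R$, so \eqref{eq:step1} gives $r_{\hat k}\ge A+t-\eta$ with probability at least $1-2\eta$. Combining this with \eqref{eq:light} and \eqref{eq:step2}, we get
\[
P\{M(y)>p\,\bar\Phi(t-3\eta)+3\eta\}\le4\eta .
\]
Lemma~\ref{lem:swap} now gives $p\le\beta+p\,\bar\Phi(t-3\eta)+7\eta$. By \eqref{eq:eta}, this means that $p\le\alpha$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

We compute error probabilities at $\mu=0$. Write $\hat\gamma$ for the winner and $a=\sqrt{2\log m}$. We claim that, for fixed $\delta>0$ and with probability tending to one as $m\to\infty$,
\begin{equation}\label{eq:geom}
\Gamma_r(y)\subseteq\{\gamma:y_\gamma\ge a-2\delta-r\}\quad\text{for all }r\le2a .
\end{equation}
The number of coordinates above $a-\delta$ is binomial with mean of order $e^{\delta a}/a$. It therefore exceeds $4a^2/\delta^2$ with probability tending to one. On this event, a move of length $r\le2a$ cannot lower all of these coordinates by more than $\delta$. The winner after the move is thus above $a-2\delta$, and it was above $a-2\delta-r$ before the move. This proves \eqref{eq:geom}.

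In parts (a) and (b) we take $\theta_\gamma=\|\mu\|$ for every $\gamma$, and each region is either $[0,\infty)$ or $(0,\infty)$. Such regions can fail only at $\mu=0$.

\paragraph{Part (a).} Choose $c\in(1,2)$ such that $r_m\le c\sqrt{2\log m}$ for infinitely many $m$, and let $m\to\infty$ along these values. Put $D(y)=\{\gamma:y_\gamma\ge-(c-1)a-2\}$. Since $\hat k\le m$, \eqref{eq:geom} with $\delta=1$ gives $\loc\subseteq D(y)$ with probability tending to one.

Let $C_{\gamma\cdot\Gamma'}$ exclude $0$ exactly when $\gamma=\hat\gamma$ and $\Gamma'\subseteq D(y)$. These regions are monotone. For a fixed $\Gamma'$, their error probability is
\[
P\{\hat\gamma\in\Gamma',\ \Gamma'\subseteq D(y)\}\le\min\left\{|\Gamma'|/m,\ (1-\eps)^{|\Gamma'|}\right\},
\]
where $\eps=\bar\Phi((c-1)a+2)=m^{-(c-1)^2+o(1)}$. If $|\Gamma'|\le\beta m$, the first term is at most $\beta$. Otherwise the second term is at most $e^{-\beta m\eps}$, which tends to zero. So the regions form a simultaneous method for large $m$. Correcting over $\loc$, however, fails with probability tending to one.

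\paragraph{Parts (b) and (c).} Let $t_0$ be the threshold in the part under consideration. Choose $t$ and $\delta>0$ such that $t+3\delta<t_0$ and $r_k\le\sqrt{2\log k}+t$ for infinitely many $k$. Let $k\to\infty$ along these values, with $m=\lfloor k/\Phi(t+3\delta)\rfloor\ge k$. Then $r_k\le a+t$. By \eqref{eq:geom} and the law of large numbers, with probability tending to one,
\[
|\Gamma_{r_k}(y)|\le|\{\gamma:y_\gamma\ge-t-2\delta\}|\le k .
\]
On this event $|\loc|\le\hat k\le k$.

For (b), let $U=1-\Phi(y_{\hat\gamma})^m$. At $\mu=0$, this is uniform on $[0,1]$ and independent of $\hat\gamma$. Let $C_{\gamma\cdot\Gamma'}$ exclude $0$ exactly when $m\mathbf 1\{\gamma=\hat\gamma\}/U>|\Gamma'|/\beta$. For a fixed $\Gamma'$, the error probability is at most $(|\Gamma'|/m)(\beta m/|\Gamma'|)=\beta$. The method is monotone and ordered. Correcting over $\loc$ fails with probability at least
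\[
P\{U<\beta m/k\}-o(1)\ \longrightarrow\ \min\{1,\beta/\Phi(t+3\delta)\}>\alpha .
\]

For (c), the regions are $[y_\gamma-q_{\Gamma'},\infty)$, where $\Phi(q_{\Gamma'})^{|\Gamma'|}=1-\beta$. Correcting over $\loc$ fails with probability at least
\[
1-(1-\beta)^{m/k}-o(1)\ \longrightarrow\ 1-(1-\beta)^{1/\Phi(t+3\delta)}>\alpha . \tag*{\qed}
\]

\subsection{Proof of Theorem~\ref{thm:nosplit}}

First consider the \emph{modified} method with half-width $z_{\alpha/(2\max\{|\Gamma'|,2\})}$. \v{S}id\'ak's inequality \cite{sidak} states that a centered Gaussian vector $Z$ satisfies $P\{\max_i|Z_i|\le z\}\ge\prod_iP\{|Z_i|\le z\}$. With $k=\max\{|\Gamma'|,2\}$, the modified method therefore has error at most
\[
1-(1-\alpha/k)^k\le1-(1-\alpha/2)^2=\alpha-\alpha^2/4 .
\]
Apply Theorem~\ref{thm:sharp} with $\alpha-\alpha^2/8$ in place of $\alpha$ and with $\nu=\alpha^2/8$. It shows that, if $C_\alpha$ is large enough, the modified method corrected over $\loc$ has error at most $\alpha-\alpha^2/8$. Put $\eps=\alpha^2/24$ and $z=z_{\alpha/4}$. We also require that $r_1=C_\alpha\ge\max\{2z_\eps,\sqrt5z\}$.

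Let $V_\gamma=\{y:\sel(y)=\Gamma_{r_1}(y)=\{\gamma\}\}$. Outside $V=\bigcup_\gamma V_\gamma$, the reported intervals are those of the modified method. If $P(V)\le3\eps=\alpha^2/8$, we are done. So suppose that $P(V)>3\eps$.

Points in different sets $V_\gamma$ are more than $r_1$ apart. If every $V_\gamma$ had probability less than $\eps$, we could split these sets into two groups, one with probability in $[\eps,2\eps)$ and the other with probability more than $\eps$. This would contradict Example~\ref{ex:gauss}. Hence $P(V_{\gamma_0})\ge\eps$ for some $\gamma_0$. The event $B=\{y:\sel(y)\not\subseteq\{\gamma_0\}\}$ is disjoint from $V_{\gamma_0}^{r_1}$, so $P(B)\le\eps\le\alpha/4$.

Define
\[
W=v_{\gamma_0}^\top(y-\mu),\qquad J=\{z_{\alpha/2}<|W|\le z\},\qquad B_0=B\cap\{|W|\le z\},\qquad b=P(B_0).
\]
Outside $B$, an error requires $\sel(y)=\{\gamma_0\}$ and $|W|>z_{\alpha/2}$. If in addition $y\in B^{r_1}$, then $|\loc|\ge2$, and an error requires $|W|>z$. The error event is thus contained in $\{|W|>z\}\cup B_0\cup(J\setminus B^{r_1})$. Since $P\{|W|>z\}=P(J)=\alpha/2$, its probability is at most
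\[
\alpha+b-P(J\cap B^{r_1}).
\]

It remains to show that $P(J\cap B^{r_1})\ge b$, and we may assume that $b>0$. Let $y_\perp$ be the component of $y$ orthogonal to $v_{\gamma_0}$, which is independent of $W$. By Fubini's theorem, there is $s\in[-z,z]$ such that the section $D$ of $B_0$ at $W=s$ satisfies $P\{y_\perp\in D\}\ge b$. Any point with $y_\perp\in D^z$ and $|W|\le z$ lies within distance $\sqrt{z^2+(2z)^2}\le r_1$ of $B$. The isoperimetric inequality for $y_\perp$ then gives
\[
P(J\cap B^{r_1})\ge\frac\alpha2\,\phi(b),\qquad\text{where }\phi(b)=\Phi(\Phi^{-1}(b)+z).
\]
The derivative $\phi'(b)=\exp(-z\Phi^{-1}(b)-z^2/2)$ is decreasing, so $\phi$ is concave. Also $\phi(0)=0$ and $\phi(\alpha/4)=1/2$. Hence $\phi(b)\ge2b/\alpha$ for $b\le\alpha/4$, as required. \qed

\subsection{Proof of Proposition~\ref{prop:continuum}}

If $y'$ is an independent copy of $y$, then $y'-y\sim\cN(0,2I_n)$. Therefore
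\[
\E M(y)\le P\{\|y'-y\|_\Gamma>\sqrt2\,q^{\nu^2/4}(\Gamma)\}\le\nu^2/4 .
\]
Markov's inequality gives $P\{M>\nu/2\}\le\nu/2$, and Lemma~\ref{lem:swap} with $u=\nu/2$ proves validity.

For sharpness, let $\Gamma$ be the whole unit sphere and let $\mu=0$. Then $\|\cdot\|_\Gamma$ is the Euclidean norm, and $q^\delta(\Gamma)=\sqrt n+O(1)$ for fixed $\delta$. Select $y/\|y\|$ if $y$ lies in the shell $\{|\|y\|-\sqrt n|\le n^{1/4}\}$, and select nothing otherwise. The data lie in the shell with probability tending to one.

Fix $c<\sqrt2$. If two points of the shell are within distance $c\sqrt n+O(1)$, the cosine of the angle between them is at least $1-c^2/2-o(1)$. So, for large $n$, the corrected set lies in a spherical cap of some fixed angle $\varphi<\pi/2$. If $v$ is the center of this cap, then every $\gamma$ in the cap satisfies $|\gamma^\top Z|\le|v^\top Z|+\|Z\|\sin\varphi$ for all $Z\in\R^n$. The half-width of the interval is therefore at most $(\sin\varphi+o(1))\sqrt n$. The error of the selected estimate is $\|y\|=(1+o(1))\sqrt n$, so the coverage tends to zero. \qed

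\end{document}
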